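\documentclass[prl,twoside,twocolumn,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Te}{T_{\rm eff}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Optimal bounds on the effective temperature near a critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuation dissipation relation is studied for the single mode
Ginzburg-Landau equation of a liquid crystal quenched from its ordered
phase towards the Fr\'eedericksz threshold. We prove that, after a
quench from the fully ordered state, the effective temperature satisfies
$T<\Te<2T$ at all times, for any noise strength and at any distance from
threshold. Neither constant can be improved. The upper bound also holds
for quenches of finite depth and for the ratio reconstructed from the
optical signal. A weaker upper bound is proved for a spatially extended
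cell. Within these models, thermal fluctuations cannot turn the
mean-field value $5T/4$ into the measured $\Te\simeq3.2\,T$.
\end{abstract}

\maketitle

A system suddenly brought to a critical point relaxes so slowly that it
ages, and its correlation and response functions no longer obey the
fluctuation dissipation theorem (FDT). The violation is measured by the
fluctuation dissipation ratio $X$, or by the effective temperature
$\Te=T/X$, where $T$ is the temperature of the bath~\cite{CKPe}. The
long time limit of $X$ is universal~\cite{GL,CG}, but it remembers
whether the initial state was ordered. For a disordered start it is
$1/2$ in mean field and about $0.3$ in the two dimensional Ising
class~\cite{CG}. For an ordered start the mean-field value is
$4/5$~\cite{Garriga}. Beyond mean field one knows the first correction
in $4-d$, the Monte Carlo estimate $0.73(1)$ for $d=2$~\cite{CGK}, and
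the solution of the spherical model~\cite{AS}.

Joubaud, Percier, Petrosyan and Ciliberto~\cite{Joubaud} measured $X$ in
a liquid crystal (LC) quenched from the ordered phase to just above the
Fr\'eedericksz threshold. They found $\Te>T$, with $X=0.31$. They noted
that this is close to an Ising value obtained with another protocol, and
left open the disagreement with mean field. Later experiments showed
that the Ginzburg-Landau equation describes the cell only in
part~\cite{Caussarieu}, and verified a modified FDT during the
transient~\cite{Theurkauff}. Two questions about the equation itself
remain. One is whether it implies $\Te>T$ when fluctuations are not
small. The other is how far fluctuations can raise $\Te$. Expansions
around mean field cannot answer them. Neither can the general
inequalities we know of, which bound the absolute value of the violation
by the entropy production~\cite{CDK}, or a response by a
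variance~\cite{DS}.

In this letter we answer both questions for the equation used in
ref.~\cite{Joubaud}. Our main result is that a quench from the fully
ordered state gives $1/2<X<1$ at all times, whatever the noise strength
and the final control parameter, and that this interval is optimal. The
bound $X>1/2$ holds for quenches of any depth. No long time limit is
taken and the threshold need not be reached exactly, so the result can
be compared directly with an experiment.

We begin with the model. Near threshold the tilt of the director has a
fixed profile across the cell, with amplitude $\theta$. If the
dependence on the in-plane coordinates is neglected, then in suitable
units~\cite{SanMiguel,Joubaud}
\begin{equation}
\dot\theta=-U'(\theta)+\eta,\qquad
U=\frac{\theta^4}{4}-\frac{\epsilon\,\theta^2}{2},
\label{GL}
\end{equation}
where $\eta$ is Gaussian with $\av{\eta(t)\eta(t')}=2T\delta(t-t')$. The
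reduced control parameter $\epsilon$ may have either sign, and $T>0$ is
arbitrary. As usual near threshold, we do not keep the dependence of the
cubic coefficient on $\epsilon$. The same equation governs the finite
size critical dynamics of the magnetization above four
dimensions~\cite{Niel}.

Let $\rho\propto e^{-U/T}$ be the equilibrium density,
$L=T\partial^2-U'\partial$, and $P_r=e^{rL}$. By detailed balance the
density at time $s$ is $\rho f_s$, with $f_s=P_sf_0$. We write
$\av{A}_s$ for averages in this state and $\av{A;B}_s$ for covariances.
The operator $L$ is equivalent to a Schr\"odinger operator with a sextic
potential. Hence, for $r>0$, $P_r$ has a bounded continuous kernel with
respect to $\rho$, the spectrum is discrete, and the eigenfunctions are
bounded~\cite{Davies}. We need the slowest mode, $L\phi=-\lambda\phi$
with $\lambda>0$ and $\av{\phi^2}_{\rm eq}=1$. It is odd and positive
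for $x>0$, and one integration gives
\begin{equation}
T\rho(x)\phi'(x)=\lambda\int_x^\infty\rho\,\phi>0 .
\label{mode}
\end{equation}

Before the quench the system is in equilibrium at $\epsilon_1>\epsilon$.
One sign of the tilt may have been favoured, so that
\begin{equation}
f_0=(1+\mu\,{\rm sgn}\,\theta)f_0^{e},\qquad
f_0^{e}\propto e^{(\epsilon_1-\epsilon)\theta^2/2T},
\label{init}
\end{equation}
with $0\le\mu\le1$. The superscript $e$ denotes the even part of a
function, and $\mu=1$ is a single domain. The mean tilt is
$\psi(s)=\av{\theta}_s\ge0$.

We call {\em fully ordered} the limit $\epsilon_1\to\infty$ at $\mu=1$.
To see that it exists, note that trajectories driven by the same noise
never cross. Moreover
$\partial_s\av{\theta^{2k}}_s\le c_k-\av{\theta^{2k}}_s^{1+1/k}$, which
bounds each moment at $s>0$ uniformly in the initial condition. Thus all
families of initial distributions that escape to $+\infty$ have the same
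limit at $s>0$. Averages of continuous functions of polynomial growth
converge. Since the kernel is bounded, $f_s$ also converges pointwise to
a bounded function.

To define $\Te$, take a waiting time $s>0$ and an observation time
$t>s$. Let $g_r=P_r\theta$ be the mean tilt after a time $r$, as a
function of the starting point. It is odd and strictly increasing. With
$g=g_{t-s}$, the connected correlation and the response to a torque
pulse are $C(t,s)=\av{\theta;g}_s>0$ and $R(t,s)=\av{g'}_s>0$. From
$L(\theta g)-\theta Lg=2Tg'-U'g$ we obtain
\begin{equation}
\Te(t,s)\equiv\frac{\partial_sC}{R}=2T-\frac{\av{U';g}_s}{R},
\label{FDR}
\end{equation}
which is a form of an identity of ref.~\cite{CKPa}. The plot of the
integrated response against $C$ at fixed $t$, used in
ref.~\cite{Joubaud}, has local slope $-1/\Te$.

It is useful to recall first what linearization
gives~\cite{Garriga,CGK}. For $\epsilon=0$ and $\mu=1$ the mean decays
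as $\psi^2=1/[2(s+\tau_m)]$, with $\tau_m=1/(2\epsilon_1)$. The variance
obeys $\dot\Sigma=2T-6\psi^2\Sigma$ with $\Sigma(0)=T\tau_m$, and
eq.~(\ref{FDR}) becomes
\begin{equation}
\frac{\Te}{T}=2-\frac{3\psi^2\Sigma}{T}
=\frac54-\frac34\Big(\frac{\tau_m}{s+\tau_m}\Big)^4 .
\end{equation}
A quench of finite depth thus starts with $\Te<T$. A lower bound $\Te>T$
valid at all times can be expected only for the fully ordered start,
where $\tau_m=0$.

We now keep the full nonlinearity and prove three statements.

(i) {\em For every initial state (\ref{init}), and for the fully ordered
state, at all $t>s>0$}
\begin{equation}
\Te\le 2T-\lambda\,\frac{C(t,s)}{R(t,s)}<2T .
\label{upper}
\end{equation}

(ii) {\em For the fully ordered state, $\Te>T$ at all $t>s>0$.}

(iii) {\em For the fully ordered state, $\Te/T$ takes every value in
$(1,2)$ as $T$, $\epsilon$, $t$ and $s$ vary.}

For $\epsilon\le0$ the inequality $\Te<2T$ is immediate, because $U'$
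and $g$ are both increasing. For $\epsilon>0$, the case of the
experiment, $U'$ is not monotone and the inequality can fail for a
disordered start. The proof of (i) must therefore use the initial order.

Call a function {\em rising} if it is even, non-negative and
non-decreasing in $|\theta|$. Any diffusion with constant noise strength
and odd drift maps rising functions to rising functions. Indeed
$|\theta|$ is then itself a one dimensional diffusion, and two copies of
it stay ordered if they are made to move together once they meet. In
particular $f_s^e=P_sf_0^e$ is rising at all times.

Derivatives evolve according to $(P_rA)'=Q_rA'$, where
$Q_r=e^{r(L-U'')}$ is positivity preserving and symmetric with respect
to $\rho$. In particular $Q_r\phi'=e^{-\lambda r}\phi'$. Let
$\mathcal K$ be the set of functions $\alpha$ such that $\alpha/\phi'$
is rising. The map $b\mapsto e^{\lambda r}Q_r(\phi'b)/\phi'$ preserves
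constants and has generator $L+2T(\phi''/\phi')\partial$. This
transformation is familiar from spectral gap estimates~\cite{BJ}. It
gives again a diffusion with odd drift, so $Q_r$ preserves $\mathcal K$.

By the Feynman-Kac formula, $g_r'(x)=Q_r1(x)$ is the average of
$\exp[-\int_0^rU''(\theta(v))\dd v]$ over trajectories starting at $x$.
Since $U''$ increases with $|\theta|$, the coupling above shows that
$g_r'$ is non-increasing in $|x|$. Thus $g_r$ is concave for $x>0$. The
same holds for $\phi$, because $e^{\lambda r}g_r\to a\phi$ as
$r\to\infty$, with $a=\av{\theta\phi}_{\rm eq}>0$. It follows that
$1\in\mathcal K$, and therefore $g_r'\in\mathcal K$ for all $r$. As
$g_r(0)=\phi(0)=0$, the ratio $g_r/\phi$ is also non-decreasing for
$x>0$.

The set $\mathcal K$ is useful because, for $\alpha\in\mathcal K$ such
that $\rho\alpha$ has finite moments,
\begin{equation}
\int\!\rho\,\alpha\,Q_r(U''-\lambda)
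=\int\!\rho\phi'\,\frac{Q_r\alpha}{\phi'}\,(U''-\lambda)\ge0 .
\label{key}
\end{equation}
Indeed $Q_r\alpha/\phi'$ and $U''-\lambda$ are both non-decreasing in
$|\theta|$, so by Chebyshev's inequality they are positively correlated
under the weight $\rho\phi'$. The second has zero mean under this
weight, as one sees by integrating $L\phi'=(U''-\lambda)\phi'$ against
$\rho$.

We apply this to the covariance in eq.~(\ref{FDR}). Differentiating
$\av{P_{s-v}A\,P_{s-v}B}_v$ with respect to $v$ gives the standard
formula
\begin{align}
\av{A;B}_s={}&\av{P_sA;P_sB}_0\nonumber\\
&+2T\!\int_0^s\!\dd v\,\av{(P_{s-v}A)'(P_{s-v}B)'}_v .
\label{cov}
\end{align}
Choose $A=U'-\lambda\theta$ and $B=g_{t-s}$. Then
$(P_rA)'=Q_r(U''-\lambda)$ is even. The integrand in eq.~(\ref{cov}) has
the form (\ref{key}) with $\alpha=f_v^e\,g_{t-v}'$. This is the product
of a rising function and an element of $\mathcal K$, so it belongs to
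$\mathcal K$, and the integrand is non-negative.

After an integration by parts, the first term of eq.~(\ref{cov}) is
$\int n^e\,Q_s(U''-\lambda)$, where
$n(x)=\int_x^\infty\rho f_0\,[g_t-\psi(t)]$. We have $n\ge0$, because
$n(x)$ is the covariance of $g_t$ with an increasing step function. For
$x>0$, eqs.~(\ref{mode}) and (\ref{init}) give
$n^e/(\rho\phi')=(T/\lambda)H$, with
\begin{equation}
H(x)=\frac{\int_x^\infty\rho\phi\,h}{\int_x^\infty\rho\phi},\qquad
h=f_0^e\,\frac{g_t-\mu\psi(t)}{\phi}.
\end{equation}
The derivative $H'$ has the sign of $H-h$. Where $h\le0$ this is
non-negative, since $H\ge0$. The function $[g_t-\mu\psi(t)]/\phi$ is
non-decreasing, so the set where $h>0$ is a half line on which $h$ is
non-decreasing. There $H\ge h$ too, because $H(x)$ is an average of $h$
over $(x,\infty)$. Thus $n^e/\rho\in\mathcal K$, and eq.~(\ref{key})
applies again. We conclude that $\av{U';g}_s\ge\lambda C$. This
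inequality passes to the fully ordered limit, and (i) is proved.

We turn to (ii). Since $\rho U'=-T\rho'$, an integration by parts in
eq.~(\ref{FDR}) gives
\begin{equation}
(\Te-T)R=-T\int\rho f_s'\,[g-\av{g}_s].
\end{equation}
To find the sign of the right hand side we take two independent copies
$x,y$ of the system, and set $u=(x+y)/2$ and $w=(x-y)/2$. This doubling
is borrowed from proofs of equilibrium correlation
inequalities~\cite{EMN}, where it has recently been combined with a
maximum principle~\cite{ABBD}. The function
\begin{equation}
F_s=f_s(x)f_s(y)+f_s(-x)f_s(-y)
\end{equation}
is even in $u$ and in $w$. We write $\av{g}_s$ as an integral over $y$,
and symmetrize under $(x,y)\to(y,x)$ and $(x,y)\to(-y,-x)$. As $g$ is
odd, the result is
\begin{equation}
(\Te-T)R=-\frac T4\iint\!\dd x\,\dd y\,\rho(x)\rho(y)
[g(x)-g(y)]\,\partial_wF_s .
\label{replica}
\end{equation}
The difference $g(x)-g(y)$ has the sign of $w$. Hence $\Te\ge T$ if
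$F_s$ is non-increasing in $|w|$.

In the new variables the two copies obey
\begin{equation}
\begin{split}
\dot u&=u\,(\epsilon-u^2-3w^2)+\eta_u,\\
\dot w&=w\,(\epsilon-w^2-3u^2)+\eta_w,
\end{split}
\end{equation}
with independent white noises. The moduli $p=|u|$ and $q=|w|$ obey the
same equations with reflection at zero. They compete: the larger one of
them is, the more strongly the other is damped.

This competition preserves an order. Take two solutions $(p,q)$ and
$(\tilde p,\tilde q)$ driven by the same noises, with $p\le\tilde p$ and
$q\ge\tilde q$ initially, and let $D=(p-\tilde p)_++(\tilde q-q)_+$.
While $p>\tilde p$ there is no reflection of $p$, and reflection of
$\tilde p$ only reduces the difference. The drift of $p$ is
non-increasing in $q$, so the difference of the two drifts is at most
$cD$, where $c$ is a local Lipschitz constant. The same holds for
$\tilde q-q$ while it is positive. Hence $\dd D\le2cD\,\dd t$, and $D$
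remains zero.

Now $F_s(x,y)$ is the average of $F_0$ at time $s$ over pairs of
trajectories starting at $(x,y)$. If $F_0$ is non-decreasing in $|u|$
and non-increasing in $|w|$, so is $F_s$. We may reach the fully ordered
state through $f_0\propto\mathbf 1_{\theta>b}$ with $b\to\infty$. For
this choice $F_0\propto\mathbf 1_{|u|-|w|>b}$, which has the required
monotonicity. The limiting $F_s$ inherits it, so $\Te\ge T$.

Equality would require $\partial_wF_s\equiv0$. The function $f_s$ is
bounded and non-decreasing, with limits $f_\pm$ at $\pm\infty$. Letting
$w\to\infty$ would give $F_s\equiv2f_+f_-$, while $u\to\infty$ gives
$f_+^2+f_-^2$. Then $f_+=f_-$ and $f_s\equiv1$. This contradicts
$\av{\phi}_s=\phi(\infty)e^{-\lambda s}>0$, and (ii) is proved. The
proofs of (i) and (ii) apply to any even confining polynomial $U$ of
degree at least four with $U''$ non-decreasing in $|\theta|$. They
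therefore also cover a tricritical point.

To prove (iii), note that $\Te$ is continuous and tends to $T$ as
$s\to\infty$ at fixed $t-s$. It remains to show that a bound $\Te\le KT$
valid for all parameters requires $K\ge2$. Assume such a bound and let
$t\to\infty$, which replaces $g$ by $\phi$ in eq.~(\ref{FDR}). We get
\begin{equation}
\partial_s\big[e^{\lambda s}\av{\theta;\phi}_s\big]
\le KT e^{\lambda s}\av{\phi'}_s .
\end{equation}
Since $f_s^e$ is rising, Chebyshev's inequality gives
$T\av{\phi'}_s\le T\av{\phi'}_{\rm eq}=\lambda a$ and
$\av{\theta\phi}_s\ge a$. Also $\av{\theta;\phi}_s\to0$ as $s\to0$,
because $\phi$ is bounded and, by eq.~(\ref{cov}), the variance of
$\theta$ from any starting point is at most
$2T\int_0^se^{2\epsilon v}\dd v$. Integration yields
\begin{equation}
a\,e^{\lambda s}-\psi(s)\phi(\infty)\le Ka\,(e^{\lambda s}-1).
\label{sharp}
\end{equation}

We take $\epsilon=1$ and $T\to0$ at fixed $\sigma=\lambda s$. A smoothed
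sign function, used as a trial function, gives
$\lambda\le e^{-[1/4+o(1)]/T}$. By eq.~(\ref{mode}) and Laplace's
method,
\begin{equation*}
1-\frac{\phi(1/2)}{\phi(\infty)}
\le\lambda\int_{1/2}^\infty\frac{\dd x}{T\rho(x)}\int_x^\infty\!\rho
=\lambda\,e^{[9/64+o(1)]/T}\to0 .
\end{equation*}
As $\rho$ concentrates at $\pm1$, the normalization of $\phi$ then
implies $\phi\to1$ uniformly on $[1/2,\infty)$, and $a\to1$.

The state at time $s$ also concentrates at $\pm1$. Indeed
$z=\av{\theta^2}_s$ obeys $\dot z\le2T+2z-2z^2$ and $s\to\infty$, so
$z\le1+o(1)$. On the other hand
$\av{(1-\theta^2)_+}_s\le\av{(1-\theta^2)_+}_{\rm eq}\to0$, because
$f_s^e$ is rising. Together these give $\av{|\theta^2-1|}_s\to0$. Hence
$\psi(s)-\av{\phi}_s\to0$, that is, $\psi(s)\to e^{-\sigma}$.
Equation~(\ref{sharp}) becomes $K\ge1+e^{-\sigma}$ for every $\sigma>0$,
which proves (iii). The value $2T$ is approached on the time scale of
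activated reversals of the tilt, which the linearized theory does not
contain.

Before comparing with the experiment we must deal with two possible
objections. The first is that the interferometer measures
$\zeta=\theta^2$ and not $\theta$. Let $C_\zeta$ be the connected
correlation of $\zeta$, $R_\zeta$ its response to the conjugate field
$\delta\epsilon/2$, and $z(s)=\av{\zeta}_s$. Applied to eq.~(\ref{GL}),
the procedure of ref.~\cite{Joubaud} divides both functions by
$4\sqrt{z(t)z(s)}$. It therefore returns
\begin{equation}
\hat T_{\rm eff}=\frac{1}{R_\zeta}
\Big[\partial_sC_\zeta-\frac{\dot z(s)}{2z(s)}\,C_\zeta\Big],
\end{equation}
which need not equal $\Te$ when fluctuations are large.

This quantity can be bounded directly. The function $G=P_{t-s}\zeta$ is
rising, and $R_\zeta=\av{2\theta G'}_s$. As in eq.~(\ref{FDR}),
$\partial_sC_\zeta=2TR_\zeta+\av{L\zeta;G}_s$, where
$L\zeta=2T+2\epsilon\zeta-2\zeta^2$. Put $\zeta_*=\av{\zeta^2}_s/z$. The
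function $\zeta^2-\zeta_*\zeta$ has zero mean and changes sign only
once, from negative to positive, as $\zeta$ grows. Its covariance with
$G$ is therefore non-negative, and
$\av{L\zeta;G}_s\le2(\epsilon-\zeta_*)C_\zeta$. Using
$\dot z=2T+2(\epsilon-\zeta_*)z$ we find
\begin{equation}
\hat T_{\rm eff}\le2T-\frac{4T-\dot z(s)}{2z(s)}\,
\frac{C_\zeta}{R_\zeta}.
\label{zeta}
\end{equation}
Thus {\em $\hat T_{\rm eff}<2T$ whenever the mean signal is decreasing},
as it is in the experiment. No assumption on the initial state is needed
here.

The second objection is that the cell is extended, so that its spatial
modes interact. We consider on any finite lattice
\begin{equation}
\dot\theta_i=\sum_jJ_{ij}(\theta_j-\theta_i)-U'(\theta_i)+\eta_i,
\label{lattice}
\end{equation}
with $J_{ij}=J_{ji}\ge0$ and independent noises. Now $C$ and $R$ refer
to $M=\sum_i\theta_i$. We take the initial state in the harmonic
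approximation, which amounts to running eq.~(\ref{lattice}) at negative
times in a parabolic well of curvature $2\epsilon_1>0$. Any
deterministic start is covered by setting $1/\epsilon_1=0$ below.

The matrix $\mathcal J_{ij}(s,v)=\partial\theta_i(s)/\partial\theta_j(v)$
has non-negative entries. Since $U''\ge-\epsilon$, its row and column
sums are at most $\Lambda(s,v)=\exp\int_v^s\epsilon(v')\dd v'$, where
$\epsilon(v')=\epsilon$ after the quench and $-2\epsilon_1$ before it.
The response $R(t,v)$ is the mean sum of the entries of
$\mathcal J(t,v)=\mathcal J(t,s)\mathcal J(s,v)$. Hence
$R(t,v)\le\Lambda(s,v)R(t,s)$. Equation~(\ref{cov}), written with
gradients and started at $-\infty$, then gives
\begin{align}
C(t,s)&\le2T\int_{-\infty}^s\Lambda(s,v)R(t,v)\,\dd v\nonumber\\
&\le2TR(t,s)\int_{-\infty}^s\Lambda(s,v)^2\,\dd v .
\label{CR}
\end{align}
The same formula shows that increasing observables are positively
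correlated~\cite{HP}, in particular $\sum_i\theta_i^3(s)$ and $M(t)$.
The elastic forces cancel in $\dot M$, so eq.~(\ref{FDR}) implies
\begin{equation}
\partial_sC\le2TR+\epsilon\,C .
\label{diff}
\end{equation}
For $\epsilon\le0$ we obtain $\Te\le2T$ in every dimension. For
$\epsilon>0$, eqs.~(\ref{CR}) and (\ref{diff}) give
\begin{equation}
\Te(t,s)\le T\,(1+\gamma\,e^{2\epsilon s}),\qquad
\gamma=1+\frac{\epsilon}{2\epsilon_1}.
\label{ext1}
\end{equation}

The mean slope of the fluctuation dissipation plot obeys a stronger
bound. Integrating eq.~(\ref{diff}), and using
$C(t,0)\le TR(t,0)/(2\epsilon_1)$, we have
\begin{align*}
C(t,s)-C(t,0)\le{}&\frac{T}{2\epsilon_1}(e^{\epsilon s}-1)R(t,0)\\
&+2T\int_0^se^{\epsilon(s-v)}R(t,v)\,\dd v .
\end{align*}
We divide by $\int_0^sR(t,v)\dd v$. The function $e^{\epsilon v}R(t,v)$
is non-decreasing in $v$, so both ratios are largest when it is
constant. For the second ratio this is again Chebyshev's inequality.
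Therefore
\begin{equation}
\frac{C(t,s)-C(t,0)}{\int_0^sR(t,v)\,\dd v}
\le T\,(1+\gamma\,e^{\epsilon s}).
\label{ext2}
\end{equation}
Equations~(\ref{ext1}) and (\ref{ext2}) hold for every size, elastic
coupling and noise strength.

We can now examine the value $X=0.31$, that is $\Te\simeq3.2\,T$. For the
single mode equation it is excluded at all times by eq.~(\ref{upper}),
and by eq.~(\ref{zeta}) for the reconstructed ratio. For the extended
cell we use the parameters quoted in ref.~\cite{Joubaud}. These are
$\epsilon=0.01$ and $\epsilon_1=0.3$, with an aging branch covering the
waiting times $0<s<\tau=1/(2\epsilon)$. Equation~(\ref{ext1}) excludes
$X=0.31$ for all $s<0.78\,\tau$, and eq.~(\ref{ext2}) shows that the
mean slope of the whole branch corresponds to $X>0.37$. In these models
the measured value is thus not an effect of critical fluctuations, and
its closeness to the Ising value for a disordered start does not explain
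it. Our argument does not identify its origin. Non-thermal noise, the
calibration of the response, and the boundary effects found in
ref.~\cite{Caussarieu} are all outside eqs.~(\ref{GL}) and
(\ref{lattice}).

To summarize, the observation that a system relaxing from order towards
a critical point has $\Te>T$ is an exact property of the single mode
Ginzburg-Landau equation with a fully ordered start. It holds at any
noise level and any distance from threshold. The possible values of
$\Te$ fill the interval $(T,2T)$, and the upper limit gives a test
without adjustable parameters for quenches of any depth. For an extended
system we have proved only upper bounds, which reduce to $2T$ for
$\epsilon\le0$. They do not control the long time limit at the true
critical point, which fluctuations shift to $\epsilon>0$. The one loop
and Monte Carlo values of ref.~\cite{CGK} lie inside $1/2<X<1$, but
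whether this interval holds there in general remains open.

\end{document}
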